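\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\arrow}{\ensuremath{\mathsf{Arrow}}}
\newcommand{\OPT}{\mathit{opt}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\ov}{\mathit{ov}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Tight Bounds for Dynamic Distributed Queueing\\ in General Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In distributed queueing, requests that appear over time at the nodes of a network have to be arranged in a single order. The cost is the total time that the requests wait until they are linked to their predecessors. Ghodselahi and Kuhn [DISC 17] showed that the \arrow\ protocol on a random tree embedding is $O(\log n)$-competitive on every $n$-node network.

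We give a randomized protocol with competitive ratio $O(\log n/\log\log n)$. The bound holds for arbitrary edge weights, arbitrarily concurrent requests, and asynchronous message delays. We also show that it is optimal among all randomized protocols, even on a synchronous path. Our protocol lets the nodes read a clock, and we prove that this cannot be avoided: every asynchronous protocol without clocks has competitive ratio $\Omega(\log n/\log\log\log n)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When several nodes of a network want exclusive access to a shared object, they have to agree on the order in which the object is passed around. Mutual exclusion, distributed directories, and distributed transactional memory all depend on finding such an order quickly \cite{raymond,DH,HS}.

\para{Distributed Queueing:}
The \emph{distributed queueing problem} \cite{HTW} isolates this task. Any node may issue a request at any time. The protocol has to choose a predecessor for the request and notify the node of that predecessor, so that all requests form one queue. The time until this notification is the \emph{latency} of the request. The sum of the latencies is compared with that of an offline algorithm, which knows all requests in advance but also has to deliver the notifications.

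\para{The Arrow Protocol:}
\arrow\ \cite{raymond,DH} solves the problem by reversing pointers on a fixed tree. Ghodselahi and Kuhn \cite{GK} proved that it is $O(1)$-competitive on hierarchically well separated trees (HSTs). Together with the embedding of Fakcharoenphol, Rao, and Talwar \cite{FRT}, this gives a competitive ratio of $O(\log n)$ on general graphs against an oblivious adversary. To our knowledge, this is the best bound known. Since tree embeddings need distortion $\Omega(\log n)$ in general, it cannot be improved by choosing a better random tree.

\para{Contribution:}
We show that the logarithmic bound can be beaten, and we determine the optimal ratio. The cost measure and the adversary are those of \cite{GK}.

\begin{theorem}\label{thm:upper}
For every weighted $n$-node graph, there is a randomized distributed queueing protocol with clocks whose competitive ratio against an oblivious adversary is $O(\log n/\log\log n)$. The requests may be arbitrarily dynamic and concurrent, and the message delays may be asynchronous.
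\end{theorem}

\begin{theorem}\label{thm:lower}
On the unweighted $n$-node path, every randomized distributed queueing protocol has competitive ratio $\Omega(\log n/\log\log n)$ against an oblivious adversary. This holds even with synchronous communication, clocks, shared randomness, and unlimited messages.
\end{theorem}

In a synchronous system the nodes know the time, so the optimal ratio there is $\Theta(\log n/\log\log n)$. In an asynchronous system, clocks are an assumption that \arrow\ does not need. Our third result shows that Theorem~\ref{thm:upper} is false without it.

\begin{theorem}\label{thm:clockfree}
On the unweighted $n$-node path with asynchronous communication, every randomized clock-free queueing protocol has competitive ratio $\Omega(\log n/\log\log\log n)$. The requests and the delays can both be chosen independently of the random bits of the protocol.
\end{theorem}

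\begin{remark}
Among clock-free protocols, the bound of \cite{GK} is thus optimal up to a factor $O(\log\log\log n)$. We leave this last factor open. Note also that Theorem~\ref{thm:upper} concerns latency only. Our protocol sends auxiliary messages, and we claim no competitive bound on its total communication.
\end{remark}

The protocol keeps only one in $\Theta(\log\log n)$ levels of the hierarchy of \cite{FRT}. On such a tree, a step between two adjacent clusters is expensive, because it leads through the center of a much larger parent cluster. We therefore let a request first look for a predecessor in the clusters next to its own. To avoid cycles, it may only use earlier requests. This works well if the requests come one after another along a curve, but not if they are simultaneous. The main idea is to \emph{shift the clocks by a random Lipschitz function}. With respect to the shifted clocks, the optimal order looks sequential at almost all scales, and detours through a center become rare.

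\para{Organization of the Paper:}
Section~\ref{sec:model} defines the model, the hierarchy, and the shifted clocks. Section~\ref{sec:protocol} describes the protocol. Section~\ref{sec:offline} bounds two combinatorial parameters of the request set by the optimal offline cost, and Section~\ref{sec:online} bounds the cost of the protocol by these parameters. The lower bounds are proved in Sections~\ref{sec:lower} and~\ref{sec:clockfree}.

\subsection{Related Work}

\arrow\ is due to Raymond \cite{raymond} and to Demmer and Herlihy \cite{DH}. Its competitive analysis began with simultaneous requests \cite{HTW}. For dynamic requests, Herlihy, Kuhn, Tirthapura, and Wattenhofer \cite{HKTW} proved a ratio of $O(s\log D)$ on a tree of stretch $s$ and diameter $D$. They also gave a lower bound of $\Omega(\log D/\log\log D)$ for \arrow\ itself. Theorem~\ref{thm:lower} gives a bound of this form for all protocols. The result of \cite{GK} was extended to several servers, for simultaneous requests, by Ghodselahi, Kuhn, and Turau \cite{GKT}. Hierarchical directories \cite{AP,HS,SB14} probe nearby clusters, as we do, and achieve a ratio of $O(\log^2 n\log D)$ for dynamic requests on general graphs \cite{SB15}. The Arvy protocols \cite{KW} generalize \arrow\ by letting the tree change.

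Lower bounds of $\Omega(\log n/\log\log n)$ are known for the \emph{communication} cost of tracking and server problems \cite{AKRS,BR,GKT}. They use sequential requests, which flooding serves with optimal latency. They therefore do not apply to the cost measure of \cite{HKTW,GK} that we study.

Several of our tools come from earlier work. We use the random partitions of \cite{CKR}, as analyzed in \cite{FRT,MN}. The clock shift is built from the coordinates of Rao's embedding \cite{Rao}, with the standard contraction of short edges. The principle that a curve of bounded length is nearly straight at most scales goes back to Jones \cite{Jones}. Lemmas~\ref{le:overlap} and~\ref{le:alt} play the role of the HST analysis in \cite{GK}. Section~\ref{sec:clockfree} uses the retiming technique of \cite{AFL,LL}.

\section{Model, Problem Statement, and Preliminaries}
\label{sec:model}

\noindent\textbf{Communication Model:}
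The network is a connected graph $G=(V,E)$ with $n$ nodes and edge weights $w(e)\ge1$. We write $d$ for its shortest path metric and $B(x,\rho)$ for closed balls. A message over $e$ takes time $w(e)$ in a \emph{synchronous} execution. An \emph{asynchronous} protocol has to be correct for all finite delays, and its cost is evaluated for delays of at most $w(e)$. Local computation takes no time. As in \cite{GK}, structures that depend only on $G$ and on random bits are set up in advance.

In a protocol \emph{with clocks}, nodes can read the current time and wait until a given time. In a \emph{clock-free} protocol, a node acts only at the start, when it issues a request, and when it receives a message. Its actions depend only on the sequence of these events and on the random bits.

\para{The Queueing Problem and its Cost:}
The input is a finite set of requests $r=(v,t)$, issued at node $v$ at time $t\ge0$. A dummy request $r_0=(v_0,0)$ is the initial tail of the queue. A request $r$ is \emph{enqueued} behind $r'$ when the node of $r'$ irrevocably records $r$ as the successor of $r'$. This requires that $r'$ has been issued and that its node has heard of $r$. In the end, the successors must form one list that starts at $r_0$ and contains all requests. The latency of $r\neq r_0$ is the time from its issue until it is enqueued, and $\cost$ is the sum of the latencies. The optimal offline cost \cite{HKTW,GK} is
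\begin{equation}\label{eq:opt}
\OPT=\min\sum_{i\ge1}\max\{d(v_{i-1},v_i),\,t_{i-1}-t_i\},
\end{equation}
where the minimum is over all orders $r_i=(v_i,t_i)$ that start with $r_0$. A protocol is $c$-competitive if $\E[\cost]\le c\cdot\OPT$ for every fixed request set. The distance between two requests is the distance between their nodes.

\para{A Sparse Hierarchy:}
We assume that $n$ exceeds a large constant, since otherwise the protocol of \cite{GK} has a constant ratio. Let
\[
\lambda=\log_2 n,\qquad \alpha=\lambda^{1/28},\qquad \Gamma=\alpha^{26},\qquad
g(x,\delta)=\ln\frac{|B(x,\delta)|}{|B(x,\delta/8)|}.
\]
The following is a consequence of Lemma 3.1 in \cite{MN}. We write $P(x)$ for the part of a partition $P$ that contains $x$.

\begin{lemma}[\cite{CKR,FRT,MN}]\label{le:ckr}
For every $\delta>0$, there is a random partition $P$ of $V$ into parts of diameter at most $\delta$ such that $\Pr[B(x,\rho)\not\subseteq P(x)]\le 16(\rho/\delta)\,g(x,\delta)$ for all $x\in V$ and $0<\rho\le\delta/8$.
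\end{lemma}

Choose $U$ uniformly in $(0,1]$ and set $\delta_j=\alpha^{j-U}$. Let $h$ be the first index for which $\delta_h$ is at least the diameter of $G$. For $0\le j<h$, draw a partition $P_j$ from Lemma~\ref{le:ckr} with $\delta=\delta_j$. The \emph{clusters} of level $j$ are the parts of the common refinement of $P_j,\dots,P_{h-1}$, and $V$ is the only cluster of level $h$. Clusters on different levels are regarded as different, so that they form a tree. Its leaves are the singletons, because $\delta_0<1$. Each cluster chooses one of its nodes as its \emph{leader} and fixes an order of its children.

\para{Shifted Clocks:}
Let $d_j$ be the shortest path distance after all weights of at most $\delta_j/n^2$ are set to $0$. Then $d-\delta_j/n\le d_j\le d$. Choose numbers $\xi_j$ and $\eta_{j,S}$, for $0\le j<h$ and $S\in P_j$, independently and uniformly in $[0,1]$. Define
\[
\psi_j(x)=\eta_{j,P_j(x)}\cdot\min\{\delta_j,\,d_j(x,V\setminus P_j(x))\},
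\qquad
\varphi(x)=\frac1\lambda\sum_{j<h}\xi_j\psi_j(x).
\]
We write $\Psi_j(x)=(\psi_j(x),\dots,\psi_{h-1}(x))$, with $\Psi_h=0$, and use the Euclidean norm for these vectors.

\begin{lemma}\label{le:lip}
For all $x,y\in V$, we have $\sum_j\min\{\delta_j,d_j(x,y)\}\le\lambda\, d(x,y)$. Moreover, $|\varphi(x)-\varphi(y)|\le d(x,y)$ and $\|\Psi_0(x)-\Psi_0(y)\|\le\sqrt\lambda\,d(x,y)$.
\end{lemma}
\begin{proof}
By the triangle inequality, it suffices to prove the first claim for an edge of weight $w$ on a shortest path. The levels with $\delta_j\le w$ contribute at most $2w$. At most $2\log_\alpha n+1$ levels satisfy $w<\delta_j<n^2w$, and each contributes at most $w$. The other levels contribute nothing.

Next, $|\psi_j(x)-\psi_j(y)|\le\min\{\delta_j,d_j(x,y)\}$. This is clear within one part of $P_j$. For nodes in different parts, both values lie between $0$ and this bound. The coordinates of $\Psi_0(x)-\Psi_0(y)$ thus have absolute values of at most $d(x,y)$, and these sum to at most $\lambda\, d(x,y)$. The remaining claims follow.
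\end{proof}

At time $t$, the \emph{shifted clock} of $v$ shows $t+\varphi(v)$. The \emph{stamp} of a request $(v,t)\ne r_0$ is $t+\varphi(v)\ge0$. By Lemma~\ref{le:lip}, a message sent from $u$ at shifted time $s$ along a shortest path reaches $v$ by shifted time $s+2d(u,v)$.

\para{Slots and Cells:}
Let $\sigma_j=\delta_j/\Gamma$. On level $j$, \emph{slot} $\tau\in\mathbb Z$ is the interval $[\tau\sigma_j,(\tau+1)\sigma_j)$. We give $r_0$ the stamp $-\sigma_0$, so that it is alone in slot $-1$ on every level. A \emph{cell} is a pair $(A,\tau)$ such that the level-$j$ cluster $A$ contains a request with its stamp in slot $\tau$. The cells \emph{below} a cluster $C$ are the cells of its children. We order them by slot, and within a slot by the order of the children. The analysis rests on the following two parameters.

\begin{definition}[\textbf{Alternations and Roughness}]\label{def:param}
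Let $C$ be a cluster of level $j+1$. An \emph{alternation} is a pair of consecutive cells below $C$ that belong to different children. Their number is $a_C$.

A level-$j$ slot is \emph{occupied} if it contains the stamp of a request in $C$. An occupied slot $\tau$ is \emph{rough} if the requests of $C$ in $\tau$ and in the preceding occupied slot (if any) together have diameter more than $60\delta_j$. Its \emph{weight} is the largest number of requests of $C$ in $\tau$ with pairwise distances more than $60\delta_j$. The total weight of the rough slots is $\kappa_C$.
\end{definition}

Every rough slot has weight at least $1$. We write $a_j$ and $\kappa_j$ for the sums of $a_C$ and $\kappa_C$ over the clusters $C$ of level $j+1$.

\section{The Queueing Protocol}
\label{sec:protocol}

In Sections~\ref{sec:protocol} to~\ref{sec:online}, time means shifted time unless stated otherwise. Every action of the protocol has a due time. It is performed as soon as its message has arrived and the shifted clock of the node has reached the due time.

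\para{Records:}
The protocol grows a tree whose leaves are the requests. Its inner vertices are \emph{records}, which are either \emph{hubs} or \emph{tickets}. A record belongs to a cluster and is stored at its leader. It is \emph{open} or \emph{closed}, and it points to its most recent child. Initially, each cluster that contains $v_0$ has an open hub and, below level $h$, an open ticket for the cell of $r_0$. These form a path
\[
r_0,\ \text{hub of level }0,\ \text{ticket of level }0,\ \text{hub of level }1,\ \dots,\ \text{hub of level }h,
\]
in which each vertex is the child of the next one.

Each request $r\neq r_0$ starts a message, which first \emph{ascends}. The message carries a vertex $x$, initially $r$. When it \emph{creates} a record, the new record is open, gets $x$ as its first child, and replaces $x$. When it \emph{attaches} to an open record $y$, it makes $x$ the most recent child of $y$.

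After attaching, the message \emph{descends}. It steps to the previous most recent child of $y$. Whenever it reaches a record, it closes the record and steps to its most recent child. When it reaches a request, it enqueues $r$ behind that request. A step over distance $\rho$ is scheduled to take time $2\rho$, plus $\delta_j$ if it leads to a ticket of level $j$.

\para{Announcements:}
Let $H_j=125\delta_j$. Two level-$j$ clusters are \emph{near} if they have the same parent and their leaders are at distance at most $62\delta_j$. In particular, a cluster is near itself. Two cells are near if their clusters are.

Each request is reported at once to the leaders of all clusters that contain it. Consider a cell $(A,\tau)$ whose slot ends at time $b$. At time $b+H_j$, the leader of $A$ tells the leaders of all near clusters that the cell exists, and whether it has a ticket. The cells of $r_0$ are known from the start.

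\para{Ascending:}
The message of $r$ starts on level $0$ when $r$ is issued. On level $j$, let $(A,\tau)$ be the cell of $r$ and let $b$ be the end of slot $\tau$.
\begin{enumerate}
\item At the leader of $A$: if $A$ has an open hub, attach to it. Otherwise create a hub of $A$ and then a ticket for the cell $(A,\tau)$.
\item At time $b+2H_j$: if an earlier near cell \emph{of the same slot} is known to have a ticket, move to one such ticket, with due time $b+3H_j$. Attach to it if it is open, and go to Step 4 otherwise.
\item If no such cell is known, mark the new ticket as \emph{leading}. At time $b+4H_j$, start a \emph{walk} at the cell $(A,\tau)$. Each move leads to the last earlier cell that is known and near the current cell. It takes time $0$ if the cluster stays the same, and time $H_j$ otherwise. On reaching a cell with a leading ticket, attach to that ticket if it is open, and go to Step 4 otherwise. Also go to Step 4 if there is no cell to move to, or if the next move would start after time $b+\delta_{j+1}$ (a \emph{timeout}).
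\item \emph{Give up}: move to the leader of the parent of $A$ and start level $j+1$ at time $b+4\delta_{j+1}$.
\end{enumerate}
We say that a ticket attaches or gives up if its message does so on the level of the ticket. The initial tickets count as leading tickets that have given up.

\begin{lemma}\label{le:correct}
The protocol solves the queueing problem for arbitrary finite message delays. Each edge of the tree of records is descended at most once.
\end{lemma}
\begin{proof}
A walk visits earlier and earlier cells, so it ends. The hub of level $h$ has no parent and is never closed, so every message eventually attaches. The parent of any other hub is a ticket of the same level. The parent of a ticket is a ticket of an earlier cell or a hub of the next level. (If long delays lead to several tickets in one cell, a message may use any of them.) Hence the records and requests form a finite tree.

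Order the children of each record by the time at which they were added. A closed record gets no further children. When the message of $r$ attaches $x$, the request $r$ is the first leaf below $x$. The message then descends to the last leaf below the preceding sibling of $x$. So each request is enqueued behind the preceding leaf, and $r_0$ is the first leaf. The descents are edge-disjoint.
\end{proof}

\section{Analysis of the Optimal Offline Cost}
\label{sec:offline}

In this section, we bound $\sum_j(\delta_ja_j+\delta_{j+1}\kappa_j)$ in terms of $\OPT$. Fix an optimal order $r_0,r_1,\dots$ in \eqref{eq:opt}, independently of all random choices, and let $s_i$ be the stamp of $r_i$. By Lemma~\ref{le:lip},
\begin{equation}\label{eq:back}
L:=\sum_i d(v_{i-1},v_i)\le\OPT,\qquad \sum_i(s_{i-1}-s_i)^+\le2\,\OPT.
\end{equation}

We view the order as a \emph{trajectory} in space and time. For $i=1,2,\dots$, the trajectory \emph{stays} at $v_{i-1}$ while its time moves continuously, forward or backward, from $s_{i-1}$ to $s_i$. It then \emph{jumps} to the point $(v_i,s_i)$, which we identify with $r_i$. A \emph{visit} to a cluster is a maximal contiguous part of the trajectory inside the cluster. The times of a visit form an interval. Let $c_j$ be the number of jumps between different level-$j$ clusters. There are $c_j+1$ visits to clusters of level $j$.

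\subsection{Overlaps and Alternations}

Let $m_C(s)$ be the number of children of $C$ in which the trajectory stays at time $s$. The \emph{overlap} of $C$ in a set $W$ of times is $\ov_C(W)=\int_W(m_C(s)-1)^+\,ds$. Let $\ov_j$ be the sum of $\ov_C(\mathbb R)$ over the clusters $C$ of level $j+1$. The next lemma shows that overlap is paid for only once over all levels.

\begin{lemma}\label{le:overlap}
$\sum_j\ov_j\le4\,\OPT$.
\end{lemma}
\begin{proof}
Consider a time $s$ that is not a stamp, and suppose that $m\ge1$ stays pass through it. Their nodes span a subtree of the hierarchy with at most $m$ leaves, so $\sum_C(m_C(s)-1)^+\le m-1$. The stays pass through $s$ alternately forward and backward, so at least $(m-1)/2$ of them go backward. Now integrate over $s$ and use \eqref{eq:back}.
\end{proof}

\begin{lemma}\label{le:alt}
$a_j\le12c_j+2\ov_j/\sigma_j$.
\end{lemma}
\begin{proof}
If $c_j=0$, then $a_j=0$. Otherwise, consider an alternation $(A,\tau),(A',\tau')$ below $C$. Choose visits $Q$ to $A$ and $Q'$ to $A'$ that contain requests of these two cells.

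If the time interval of $Q'$ has an endpoint in slot $\tau'$, charge that endpoint. It determines the cell $(A',\tau')$. Otherwise, if the interval of $Q$ has an endpoint in one of the slots $\tau,\dots,\tau'$, charge that endpoint. The cell $(A,\tau)$ is then one of the last two cells of $A$ up to the slot of the endpoint. Each endpoint is thus charged at most three times, which gives at most $6(c_j+1)\le12c_j$ charges.

In the remaining case, both visits cover all of slot $\tau'$. Suppose that $k\ge2$ children of $C$ have a visit that covers this slot. Then at most $k\le2(k-1)\le2\ov_C(\tau')/\sigma_j$ alternations of this kind end in $\tau'$.
\end{proof}

\subsection{Bounding the Roughness}

We choose nested sets of \emph{checkpoints}. Every request is a checkpoint of level $-1$. On level $j\ge0$, the first checkpoint is $r_0$. The checkpoint after $q$ is the first later checkpoint $q'$ of level $j-1$ with $d(q,q')>\delta_j$, if there is one. We call $(q,q')$ a \emph{stride} of level $j$. The requests from $q$ up to but excluding $q'$, or up to the end if $q$ is the last checkpoint, form a \emph{segment}. By induction, they lie within distance $\delta_j+\dots+\delta_0\le2\delta_j$ of $q$. The checkpoints depend on no random choice other than $U$.

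A stride is \emph{fast} if its two stamps differ by at most $3\sigma_j$. A jump is \emph{long} on level $j$ if its length exceeds $\delta_j$. Let $f_j$ and $l_j$ be the numbers of fast strides and long jumps on level $j$.

\begin{lemma}\label{le:rough}
$\kappa_j=O(1+c_{j+1}+l_j+f_j+\ov_j/\sigma_j)$, and $\kappa_j=0$ if $\delta_j\ge L$.
\end{lemma}
\begin{proof}
The second claim holds because the requests have diameter at most $L$. For the first, write $\delta=\delta_j$ and $\sigma=\sigma_j$. We mark the following points of the trajectory as \emph{incidents}:
\begin{itemize}
\item for each visit to a cluster of level $j+1$, its last point, a point of minimum time, and a point of maximum time;
\item the starting point of each long jump, and the first checkpoint of each fast stride.
\end{itemize}
There are at most $3(c_{j+1}+1)+l_j+f_j$ incidents. Fix a cluster $C$ of level $j+1$ and let $I_C$ be the number of incidents in $C$. It suffices to show that $\kappa_C=O(I_C+\ov_C(\mathbb R)/\sigma)$.

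For an occupied slot $\tau$, let $X_\tau$ be the set of nodes of $C$ at which the trajectory is at some time in $\tau$. Let $k_\tau\geq 1$ be the largest number of nodes in $X_\tau$ with pairwise distances more than $30\delta$. Let $W$ be the closed interval formed by the slots $\tau-1,\tau,\tau+1$, and let $I$ be the number of incidents in $C$ with their time in $W$. We claim that
\begin{equation}\label{eq:wide}
k_\tau\ge2\quad\Longrightarrow\quad k_\tau\le3\big(I+\ov_C(W)/\sigma\big).
\end{equation}

We first observe that a contiguous part of the trajectory with times in $W$ and diameter more than $9\delta$ contains an incident before its last point. This is clear if it contains a long jump. Otherwise it meets at least three segments, since two segments joined by a jump that is not long have diameter at most $9\delta$. It then contains two consecutive checkpoints, and these form a fast stride.

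Now take $k_\tau$ nodes as in the definition. For each such node $x$, follow the trajectory from a point at $x$ with its time in $\tau$. Stop when the time reaches the boundary of $W$, when the visit to $C$ ends, or after a jump to distance more than $9\delta$ from $x$. In the last two cases, we have passed one of the $I$ incidents within distance $9\delta$ of $x$. This happens for at most $I$ of the nodes. In the first case, we have found a part of the trajectory in $C\cap B(x,9\delta)$ that covers slot $\tau-1$ or slot $\tau+1$. The parts for different nodes meet different children of $C$. Hence $k_\tau\le I+2+\ov_C(W)/\sigma$.

To obtain \eqref{eq:wide}, it remains to show that $k_\tau\ge2$ and $I=0$ imply $\ov_C(W)\ge\sigma$. A visit to $C$ that meets slot $\tau$ then has neither its minimum nor its maximum time in $W$. So it contains a part $Q$ whose set of times is exactly $W$. By the observation, $Q$ has diameter at most $9\delta$. One of the chosen nodes is therefore at distance more than $10\delta$ from $Q$. The part found for this node covers a whole slot in $W$ and has distance more than $\delta$ from $Q$. Thus $\ov_C(W)\ge\sigma$.

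Summing \eqref{eq:wide} over the slots gives
\[
\sum_{\tau:\,k_\tau\ge2}k_\tau=O(I_C+\ov_C(\mathbb R)/\sigma).
\]
A rough slot $\tau$ has weight at most $k_\tau$. Up to a factor $2$, this sum therefore accounts for all rough slots, except for those that have a preceding occupied slot $\tau^-$ with $k_{\tau^-}=k_\tau=1$. For such a slot, $X_{\tau^-}$ and $X_\tau$ have diameter at most $30\delta$, so they are disjoint. Consider a visit to $C$ that contains a request of slot $\tau^-$. No request of $C$ lies in a slot between $\tau^-$ and $\tau$. If the visit reached slot $\tau$, one of its stays would therefore meet both slots, which is impossible. So its maximum time is an incident in one of the slots $\tau^-,\dots,\tau-1$. These ranges are disjoint for different $\tau$. Hence there are at most $I_C$ such slots, each of weight $1$.
\end{proof}

\subsection{The Effect of the Random Choices}

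\begin{lemma}\label{le:cuts}
$\E\big[\sum_j\delta_jc_j\big]=O(\log n/\log\log n)\cdot L$.
\end{lemma}
\begin{proof}
Consider a jump of length $\rho>0$ that starts at $u$. It contributes at most twice the sum of $\delta_i$ over the partitions $P_i$ that separate its ends. The scales $\delta_i<8\rho$ sum to at most $16\rho$. Given $U$, every other scale adds at most $16\rho\,g(u,\delta_i)$ in expectation, by Lemma~\ref{le:ckr}. The numbers $\ln\delta_i$ are uniform on disjoint intervals of length $\ln\alpha$, and $\ln|B(u,\delta)|$ increases from $0$ to $\ln n$. Hence
\[
\E\Big[\sum_i g(u,\delta_i)\Big]\le\frac1{\ln\alpha}\int_0^\infty g(u,\delta)\frac{d\delta}{\delta}=\frac{\ln8\cdot\ln n}{\ln\alpha}.\qedhere
\]
\end{proof}

The next lemma is the reason for shifting the clocks. It uses Ball's theorem \cite{Ball} that every hyperplane section of a unit cube has volume at most $\sqrt2$. Equivalently, if the $\xi_i$ are independent and uniform in $[0,1]$, then $\sum_i z_i\xi_i$ has density at most $\sqrt2/\|z\|$.

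\begin{lemma}\label{le:fast}
$\E\big[\sum_j\delta_jf_j\big]=O(\Gamma L)$.
\end{lemma}
\begin{proof}
Fix $U$, and with it the strides. Give each level-$j$ stride the \emph{mass} $\delta_j$. Its ends have $d_j$-distance at least $\delta_j/2$, so the values $\min\{\delta_j,d_j\}$ of its jumps sum to at least $\delta_j/2$. By Lemma~\ref{le:lip}, the total mass of all strides is at most $2\lambda L$. Note that $\lambda/\alpha^2=\Gamma$. For a stride $(q,q')$ and a function $F$ on $V$, write $\Delta F=F(q')-F(q)$. We distinguish three kinds of level-$j$ strides.

\emph{Strides with $|\Delta\psi_j|<\delta_j/\alpha^4$.}
The ends of a stride lie in different parts of $P_j$. Fix a partition with $B(q,\delta_j/\alpha^2)\subseteq P_j(q)$. Then $\psi_j(q)$ is uniform on an interval of length at least $\delta_j/(2\alpha^2)$ and independent of $\psi_j(q')$. With Lemma~\ref{le:ckr}, a stride is therefore of this kind with probability at most $(16g(q,\delta_j)+4)/\alpha^2$.

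Consider the jumps of the stride up to and including the first one that leaves $B(q,\delta_j/16)$. Their total length exceeds $\delta_j/16$. The starting node $u$ of each of them satisfies
\[
g(q,\delta_j)\le\ln\frac{|B(u,2\delta_j)|}{|B(u,\delta_j/16)|}.
\]
As $\alpha\ge32$, the right-hand side sums to at most $\ln n$ over all $j$. So the sum of $\delta_jg(q,\delta_j)$ over all strides of all levels is at most $16L\ln n$. The expected mass of the first kind is thus $O(\lambda L/\alpha^2)=O(\Gamma L)$.

\emph{Strides with $|\Delta\psi_j|\ge\delta_j/\alpha^4$ and $\|\Delta\Psi_j\|\le\alpha^4\delta_j$.}
For such a stride,
\[
\|\Delta\Psi_j\|-\|\Delta\Psi_{j+1}\|\ge\frac{|\Delta\psi_j|^2}{2\|\Delta\Psi_j\|}\ge\frac{\delta_j}{2\alpha^{12}}.
\]
The left-hand side is nonnegative for every stride. Let $\Lambda_j$ be the sum of $\|\Delta\Psi_j\|$ over the strides of level $j$. Since the checkpoints are nested, the sum of $\|\Delta\Psi_{j+1}\|$ over the same strides is at least $\Lambda_{j+1}$. The mass of the second kind on level $j$ is therefore at most $2\alpha^{12}(\Lambda_j-\Lambda_{j+1})$. Over all levels, it is at most $2\alpha^{12}\Lambda_0\le2\alpha^{12}\sqrt\lambda\,L=2\Gamma L$.

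\emph{All other strides.}
These satisfy $\|\Delta\Psi_0\|\ge\|\Delta\Psi_j\|>\alpha^4\delta_j$. The strides that start at $r_0$ have total mass at most $2L$, since a level-$j$ stride exists only if $\delta_j<L$. For any other stride, fix everything except the $\xi_i$; this determines its kind. The difference of its stamps is a constant plus $\lambda^{-1}\sum_i\xi_i\Delta\psi_i$. So the stride is fast with probability at most
\[
6\sigma_j\cdot\frac{\sqrt2\,\lambda}{\alpha^4\delta_j}=O(\alpha^{-2}).
\]
The expected mass of the fast strides of the third kind is thus also $O(\Gamma L)$.
\end{proof}

\begin{corollary}\label{co:offline}
$\E\big[\sum_j(\delta_ja_j+\delta_{j+1}\kappa_j)\big]=O(\log n/\log\log n)\cdot\OPT$.
\end{corollary}
\begin{proof}
We have $\sum_j\delta_jl_j\le2L$, $\sum_{j:\delta_j<L}\delta_j\le2L$, and $\delta_{j+1}/\sigma_j=\alpha\Gamma$. By Lemmas~\ref{le:overlap}, \ref{le:alt}, and~\ref{le:rough}, the sum in the statement is
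\[
O\Big(\sum_j\delta_jc_j+\alpha\sum_j\delta_jf_j+\alpha\Gamma\cdot\OPT\Big).
\]
The claim follows from Lemmas~\ref{le:cuts} and~\ref{le:fast}, because $\alpha\Gamma=(\log_2n)^{27/28}$.
\end{proof}

\section{Analysis of the Online Queueing Cost}
\label{sec:online}

Fix all random choices and any execution with delays of at most $w(e)$. Every move over a distance $\rho$ is allowed at least time $2\rho$. For Step 4, this holds because a walk ends by time $b+\delta_{j+1}+H_j\le b+2\delta_{j+1}$. So every action happens exactly at its due time.

\subsection{Basic Properties of an Execution}

\begin{lemma}\label{le:basic}
The following holds on every level $j<h$.
\begin{enumerate}
\item Each cell has at most one ticket, and the tickets of a cluster are created in the order of their slots.
\item In Steps 2 and 3, all earlier near cells and their tickets are known. A ticket that is not leading attaches in Step 2.
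\item The requests of two leading tickets in the same slot and below the same cluster are at distance more than $60\delta_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a request with stamp $s$ in a slot that ends at $b$. If its message reaches level $j$, it performs Step 1 between the times $s\ge b-\sigma_j$ and $s+5\delta_j<b+H_j$. The announcements sent at time $b+H_j$ are therefore complete, and they arrive before time $b+2H_j$.

Let $y$ be a ticket created for this slot. Before time $b+3H_j$, no message attaches to $y$, and $y$ has no parent. A step down to $y$ takes positive time. So $y$ is still open at time $b+3H_j$, which proves claim 2. The hub below $y$ cannot be closed before that time. Any message of the same or an earlier slot that performs Step 1 in this cluster after the creation of $y$ thus finds the hub open. This proves claim 1. The clusters of two leading tickets as in claim 3 are not near, so their requests are at distance more than $62\delta_j-2\delta_j$.
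\end{proof}

Fix a cluster $C$ of level $j+1$ and consider the tickets of its children. A \emph{run} is a maximal sequence of consecutive occupied slots that are not rough. By Lemma~\ref{le:basic}, a slot of a run has at most one leading ticket, and the rough slots together have at most $\kappa_C$.

A leading ticket is \emph{regular} if it lies in a run that contains an earlier leading ticket. The last such ticket is its \emph{target}. All other leading tickets, except an initial one, are \emph{irregular}. Consecutive cells in a run are near. The walk of a regular ticket therefore visits the cells below $C$ one by one in reverse order. It ends with a timeout or at the target. If it finds the target closed, we call the regular ticket \emph{blocked}.

\subsection{Counting the Tickets}

Let $N(A)$ be the number of hubs created for a cluster $A$ during the execution. This is also the number of tickets created for $A$, and $N(V)=0$ on level $h$.

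\begin{lemma}\label{le:blocked}
There are $O(\kappa_C+N(C))$ irregular or blocked tickets below $C$.
\end{lemma}
\begin{proof}
At most $\kappa_C$ runs are preceded by a rough slot. There is at most one other run. If it has a ticket, then its first ticket is the first one below $C$. That ticket is leading and gives up, and it is either initial or goes on to create a hub of $C$. So there are at most $2\kappa_C+N(C)$ irregular tickets.

For a blocked ticket $x$, let $y_0$ be the last earlier ticket in its run that gives up. Blocked tickets give up, so $y_0$ fails to exist for at most one $x$ per run. Such a run must be preceded by a rough slot, which gives at most $\kappa_C$ exceptions.

Otherwise, let $y_0,y_1,\dots,y_k,x$ be the leading tickets from $y_0$ to $x$. The sets $\{y_0,\dots,y_k\}$ are disjoint for different $x$. Each $y_i$ with $i\ge1$ attaches to $y_{i-1}$, and the parent of $y_0$ is a hub $Z$ of $C$. Consider the message that closed $y_k$ before the walk of $x$ arrived. It began its descent by attaching to a proper ancestor $p$ of $y_k$.

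Suppose that $p=y_i$ for some $i<k$. The message then attached to $y_i$ after $y_{i+1}$ did. Tickets that are not leading attach to $y_i$ before the walk of $y_{i+1}$ starts, and $y_{i+1}$ is the only regular ticket with target $y_i$. So the message belongs to an irregular ticket. We charge $x$ to that ticket, which is charged at most once.

Messages enter $C$ in the order of their level-$j$ slots, so none enters between those of $y_0$ and $x$. Hence $p\ne Z$. In the remaining case, $p$ lies above $Z$, and the descent has closed $Z$. A cluster has at most one open hub at a time. The message of $x$ therefore finds no open hub of $C$ and creates one. This happens at most $N(C)$ times.
\end{proof}

\begin{lemma}\label{le:tickets}
The children $A$ of $C$ satisfy $\sum_AN(A)=O(a_C+\kappa_C+N(C))$.
\end{lemma}
\begin{proof}
The cell of a ticket that is not leading is preceded by a cell of the same slot, so it is the second cell of an alternation. There are thus at most $a_C$ such tickets. Similarly, at most $a_C$ regular tickets have an alternation between the cell of their target and their own cell. Irregular tickets are counted in Lemma~\ref{le:blocked}.

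It remains to count the regular tickets $x$ for which all cells from the target $y$ to $x$ belong to one child. The hub below $y$ was closed before $x$ was created. The message that closed it had either closed $y$ or attached to $y$. In the first case $x$ is blocked, since its walk takes no time. In the second case, the message belongs to a ticket that is irregular or not leading, and this ticket determines $y$ and $x$. The claim follows from Lemma~\ref{le:blocked}.
\end{proof}

\subsection{Bounding the Total Latency Cost}

\begin{theorem}\label{thm:online}
The protocol has $\cost=O\big(\sum_j(\delta_ja_j+\delta_{j+1}\kappa_j)\big)$.
\end{theorem}
\begin{proof}
Let $N_j$ be the number of tickets created on level $j$. By Lemma~\ref{le:tickets}, $N_j\le c\,(a_j+\kappa_j+N_{j+1})$ for an absolute constant $c$. We multiply by $\delta_j=\delta_{j+1}/\alpha$ and sum. Since $\alpha\ge2c$, this gives
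\begin{equation}\label{eq:N}
\sum_j\delta_jN_j\le2c\sum_j\delta_j(a_j+\kappa_j).
\end{equation}

We first bound the time that messages spend ascending on level $j$ below $C$. A message that attaches in Step 1 spends no time. Any other message spends at most $5H_j$ before it attaches in Step 2 or starts its walk, and at most $5\delta_{j+1}$ in total. We use the latter bound for irregular and blocked tickets. The walks of regular tickets pass over disjoint sets of alternations, so together they take time at most $H_ja_C$. A walk that ends with a timeout has lasted at least $\delta_{j+1}-4H_j\ge\delta_{j+1}/2$. In that case, the total time on the level is at most ten times that of the walk. By Lemma~\ref{le:blocked}, the total ascending time on level $j$ is
\begin{equation}\label{eq:asc}
O\big(\delta_j(N_j+a_j)+\delta_{j+1}(\kappa_j+N_{j+1})\big).
\end{equation}

Next, each edge of the tree of records is descended at most once. Consider an edge that is not on the initial path. The message that added it moved from the node of the child to the node of the parent. The descent takes no longer than these moves did, apart from the extra time $\delta_j$ per ticket, which \eqref{eq:N} covers. For the initial path, let $J$ be the highest level that any message reaches. Only the part below the hub of level $J$ is descended. This takes no time if $J=0$. Otherwise it takes time $O(\delta_J)$, and some message has ascended for time at least $4\delta_J$.

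By \eqref{eq:N} and \eqref{eq:asc}, the claimed bound thus holds for the latencies measured in shifted time. If a request at $v$ is enqueued at $u$, its shifted latency is at least $2d(u,v)$. By Lemma~\ref{le:lip}, its real latency is larger by at most $d(u,v)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:upper}}]
The protocol is correct by Lemma~\ref{le:correct}. The bound of Theorem~\ref{thm:online} does not depend on the message delays, and Corollary~\ref{co:offline} bounds its expectation.
\end{proof}

\section{A Lower Bound for All Protocols}
\label{sec:lower}

Consider the path with nodes $0,\dots,n-1$ and $v_0=0$. Let $\beta\ge8$ be a multiple of $4$, let $N=\beta^K\le n$, and let $J\subseteq\{1,\dots,K\}$. For each $i\in J$, we issue a \emph{batch} of $N/\beta^i$ requests at time $t_i=\beta^{i-1}$. It consists of the nodes below $N$ in a uniformly random residue class modulo $\beta^i$. The classes are independent.

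Ordering any set of requests on these nodes from left to right shows that
\begin{equation}\label{eq:sweep}
\OPT\le N+\text{(sum of all issue times)}.
\end{equation}
Call a request \emph{free} from its issue until its successor is recorded. The number of free requests always exceeds the number of requests waiting to be enqueued by exactly one. In every execution and for every $t$, we thus have
\begin{equation}\label{eq:free}
\text{(total time in $[0,t]$ that requests are free)}\le\cost+t.
\end{equation}

Fix a protocol and run it synchronously, with a fixed rule for ordering simultaneous events. The next lemma shows that each batch is expensive: either its requests wait for a long time, or many older requests are kept free. The \emph{window} of batch $i$ is $[t_i-1,\,t_i+\beta^i/4)$. The windows are disjoint and lie in $[0,N]$. A request of batch $i$ is \emph{late} if it is not enqueued within the window. An older request is \emph{remote} from batch $i$ if its distance to the batch is at least $\beta^i/4$. Define
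\[
Z_i=\frac{\beta^i}{4}\cdot(\text{number of late requests})+\sum_{u\text{ remote}}(\text{time in the window that $u$ is free}).
\]
None of these quantities depends on the later batches.

\begin{lemma}\label{le:batch}
$\E[Z_i]\ge N/4$ for every $i\in J$.
\end{lemma}
\begin{proof}
Fix the random bits of the protocol and the earlier batches, and let $\ell=\beta^i$. Consider the reference execution in which no further requests are issued. Let $O$ be the set of its requests that get no successor before time $t_i$. For $u\in O$, let $\rho_u$ be the time for which $u$ stays free after $t_i$, capped at $\ell/4$. Let $D_u$ be the distance from $u$ to batch $i$. Before time $t_i+\min\{D_u,\ell/4\}$, the node of an older request $u$ cannot distinguish the actual execution from the reference execution.

Suppose that a request $x$ of the batch is not late. Its predecessor $u$ is at distance less than $\ell/4$. So $u$ is an older request and $D_u=d(u,x)$. Moreover, $u$ gets no successor before time $t_i+D_u$. Hence $u\in O$ and $D_u\le\rho_u$. For a given $u$, this has probability at most $(2\rho_u+1)/\ell$. With $S=\sum_{u\in O}(2\rho_u+1)$, the first term of $Z_i$ therefore has expectation at least $(N-S)/4$.

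Each $u\in O$ was issued by time $t_i-1$ and is remote with probability at least $1/2$. If it is remote, it is free throughout $[t_i-1,t_i+\rho_u)$. The second term of $Z_i$ thus has expectation at least $\frac12\sum_{u\in O}(\rho_u+1)\ge S/4$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lower}}]
Let $K=\beta$ be the largest multiple of $4$ with $\beta^\beta\le n$, and let $J=\{1,\dots,K\}$. Then $K=\Theta(\log n/\log\log n)$. The issue times of each batch sum to $N/\beta$, so $\OPT\le2N$ by \eqref{eq:sweep}. By \eqref{eq:free}, we have $\sum_iZ_i\le2\,\cost+N$. Lemma~\ref{le:batch} now gives $\E[\cost]\ge(K/8-1/2)N$. This bound also holds for some fixed choice of the batches.
\end{proof}

\section{Queueing Cost Without Clocks}
\label{sec:clockfree}

The batches of Section~\ref{sec:lower} have to be far apart in scale, because the offline algorithm pays for their issue times. Against a clock-free protocol, we can speed up the execution in the vicinity of the later requests. Many batches then have almost the same issue time, and the protocol notices no difference.

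\subsection{Retiming a Synchronous Execution}

Let
\[
m=\lceil\log_2\log_2n\rceil,\qquad \beta=8m,\qquad M=\lfloor(\log_\beta n)/(2m)\rfloor,\qquad K=2mM.
\]
Then $\beta^m\ge M$ and $K=\Theta(\log n/\log\log\log n)$. For $b=1,\dots,M$, \emph{block} $b$ consists of the indices $i$ with $(2b-1)m<i\le2bm$. We use the batches of Section~\ref{sec:lower}, where $J$ is the union of the blocks. The first window of block $b$ starts at time $A_b=\beta^{(2b-1)m}-1$. Let $E_b=\beta^{2bm}$. For a node $x$ and a time $t\ge0$, define
\begin{align*}
S_b(x)&=\max\Big\{A_b,\ \max_{(y,t_i)\text{ in block }b}\big(t_i-\tfrac12|x-y|\big)\Big\},\\
T_b(x,t)&=\min\{(t-S_b(x))^+,\,E_b\},\\
T(x,t)&=\frac tK+\frac12\sum_{b=1}^MT_b(x,t).
\end{align*}
The \emph{retimed execution} is obtained from the synchronous one by moving every event at node $x$ and time $t$ to time $T(x,t)$.

\begin{lemma}\label{le:retime}
For a clock-free protocol, the retimed execution is an execution with all delays in $(0,1]$. Its issue times and the function $T$ do not depend on the random bits of the protocol, and its requests satisfy $\OPT\le3N$.
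\end{lemma}
\begin{proof}
The function $T$ depends only on the batches. It is strictly increasing in $t$, so every node sees the same sequence of events as before.

Since $A_b\le S_b\le E_b$, we have $T_b=0$ for $t\le A_b$ and $T_b=E_b$ for $t\ge2E_b$. Also $2E_b+1\le A_{b+1}$. Consider a message sent from $x$ at time $t$ and received by a neighbor $y$ at time $t+1$. At most one of the functions $T_b$ differs between these two events. As $|S_b(x)-S_b(y)|\le1/2$, the difference lies in $[0,3/2]$. The new delay therefore lies in $[1/K,\,1/K+3/4]\subseteq(0,1]$.

A request $(y,t_i)$ of block $b$ satisfies $S_b(y)\ge t_i$. Its new issue time is thus at most $t_i/K+\beta^{(2b-2)m}$. The first terms sum to at most $N$ over all requests. Block $b$ has at most $2N/\beta^{(2b-1)m+1}$ requests, so its second terms sum to at most $N/\beta^m\le N/M$. The claim follows from \eqref{eq:sweep}.
\end{proof}

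\subsection{Bounding the Cost of the Retimed Execution}

Let batch $i$ belong to block $b$. A node $x$ is \emph{clear} for $i$ if, for every later batch $i'$ of the same block, its distance to that batch is at least $2t_{i'}$. These batches then do not affect $S_b(x)$. Each of them violates the condition with probability at most $4/\beta$. So a fixed node is clear with probability at least $1-4m/\beta=1/2$, and this event depends only on the later batches.

\begin{lemma}\label{le:clear}
A late request of batch $i$ at a clear node has latency at least $\beta^i/16$ in the retimed execution. If a remote request at a clear node is free for time $\omega$ in the window of batch $i$, then the retimed image of this period has length at least $\omega/2$.
\end{lemma}
\begin{proof}
Consider a late request at a clear node $x$. Then $S_b(x)=t_i$. Suppose that the request is enqueued at node $u$ and time $t$ in the synchronous execution. We have $t-t_i\ge\max\{\beta^i/4,|u-x|\}$ and $S_b(u)\le t_i+|u-x|/2$. Hence $T_b(u,t)\ge\beta^i/8$, whereas $T_b(x,t_i)=0$. No other term of $T$ decreases between the two events: at time $t_i$, the terms of earlier blocks have reached their final value at all nodes, and those of later blocks are $0$. This proves the first claim.

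Now consider a remote request at a clear node $u$. Batch $i$ contributes at most $t_i-\beta^i/8\le t_i-1$ to the maximum that defines $S_b(u)$. The earlier batches and $A_b$ also contribute at most $t_i-1$. The window ends before time $E_b$. So $T_b(u,\cdot)$ grows at rate $1$ throughout the window.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:clockfree}}]
Condition on the random bits and on the batches up to $i$. This fixes the contribution of every request to $Z_i$. With probability at least $1/2$, the node of the request is clear. By Lemma~\ref{le:clear}, at least a quarter of its contribution then reappears in the retimed execution, as latency or as free time.

At each node, the images of the windows are disjoint, and they end by time $T(x,N)\le2N$. By \eqref{eq:free} and Lemma~\ref{le:batch}, the cost of the retimed execution satisfies
\[
2\,\E[\cost]+2N\ \ge\ \frac18\sum_{i\in J}\E[Z_i]\ \ge\ \frac{KN}{64}.
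\]
By Lemma~\ref{le:retime}, we always have $\OPT\le3N$. For some fixed choice of the batches, the ratio is therefore $\Omega(K)=\Omega(\log n/\log\log\log n)$.
\end{proof}

\end{document}
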